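\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}

\title{Deformed $AdS_3\times S^3$ and its D1-Branes for Arbitrary $a$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the complete type IIB background with the $\kappa$-deformed
$AdS_3\times S^3\times T^4$ metric for every value $0\le a\le1$ of the
parameter of Lunin, Roiban and Tseytlin, who found the solutions $a=0,1$ and
conjectured that the others exist. Within a large class of Ramond-Ramond
fields we show that this metric admits no other dilaton. We then reduce the
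static and the time-dependent D1-brane equations to quadratures for all $a$
and all integration constants. Solutions that cross the singularity of the
metric exist for every $a<1$ and are absent only at $a=1$.
\end{abstract}

\section{Introduction}

D-branes carry Ramond-Ramond (RR) charge and their tension depends on the
dilaton \cite{Pol}. They can therefore distinguish backgrounds that have the
same metric. When the NS-NS two-form and the RR scalar vanish, a D1-brane has
the action
\begin{equation}\label{action}
S=-T_{D1}\int d\tau d\sigma\, e^{-\Phi}\sqrt{-\det g_{\alpha\beta}-\mF^2}
+T_{D1}\int C^{(2)}\ ,
\end{equation}
where $g_{\alpha\beta}$ is the induced metric and
$\mF=2\pi\alpha'F_{\tau\sigma}$ is the world-volume electric field.

Backgrounds of this kind arise from the integrable deformation of \cite{DMV},
whose $AdS_3\times S^3$ metric was given in \cite{HRT}. For this metric Lunin,
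Roiban and Tseytlin \cite{LRT} solved the scalar equations of supergravity in
terms of one parameter $a$. They completed the solution for $a=0$ and $a=1$,
showed that a single RR three-form cannot complete it for other values, and
conjectured that several RR fields can. Khouchen and Kluso\v{n} \cite{KK}
probed the two known backgrounds with D1-branes. For special values of the
integration constants they found that the brane crosses the singularity of the
metric when $a=0$ and does not when $a=1$. They proposed to find the
background for arbitrary $a$ and to repeat the analysis there.

Later work has supported the same metric by solutions of the generalized
supergravity equations \cite{AFHRT,AOY}. Unimodular R-matrices were shown to
give the $a=1$ member of the analogous $AdS_2\times S^2$ family \cite{HS}, and
two $AdS_3\times S^3$ backgrounds similar to the two solutions of \cite{LRT},
also with two deformation parameters \cite{Seibold}.\footnote{For related
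backgrounds see \cite{HST,LMS}.} As far as we know, no $AdS_3\times S^3$
solution with $0<a<1$ has been found.

In this paper we solve both parts of the problem posed in \cite{KK}. We give
the background in closed form for all $0\le a\le 1$, which proves the
existence statement conjectured in \cite{LRT}. The proof rests on the
observation that the field equations split into four systems of Ernst type,
all solved by one holomorphic function, on which $a$ acts by a M\"obius
transformation. The same observation shows that no other dilaton is possible
if the RR field strengths have exactly one leg along the two non-isometric
directions.

For the D1-brane we find that crossing is the generic behavior and that $a=1$
is the only exception. When $a<1$, a static brane can cross if and only if it
carries electric flux. A time-dependent brane can cross if and only if it
carries no electric flux, has one particular angular momentum on the sphere,
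and has energy above
\begin{equation}\label{Ec}
E_c=\frac{1}{\sqrt{1+\kappa^2}+\sqrt{1+\kappa^2a^2}}\ .
\end{equation}
We also correct two points in \cite{KK}. The RR field in general forces the
brane to move along the sphere, and for $a=1$ a brane of large energy does
reach the singularity, where it turns back.

The paper is organized as follows. Section \ref{sec:back} presents the
background. Section \ref{sec:D1} sets up the D1-brane equations and treats
static solutions, and section \ref{sec:time} treats time-dependent ones. We
conclude in section \ref{sec:concl}. Appendix \ref{appA} proves that the
background solves the type IIB equations, and appendix \ref{appB} proves the
uniqueness of the dilaton.

\section{$\kappa$-Deformed Background for Arbitrary $a$}\label{sec:back}

We set the curvature radius to one, take $\kappa>0$ and write
\begin{equation}
A=1-\kappa^2\rho^2\ ,\quad U=1+\rho^2\ ,\quad
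B=1+\kappa^2r^2\ ,\quad V=1-r^2\ .
\end{equation}
The string-frame metric is
\begin{equation}\label{metric}
ds^2=-\frac UA dt^2+\frac{d\rho^2}{AU}+\rho^2d\chi^2
+\frac VB d\varphi^2+\frac{dr^2}{BV}+r^2d\psi^2+ds^2(T^4)\ ,
\end{equation}
with a flat torus. It is singular at $\rho_c=1/\kappa$. Let us introduce the
constants
\begin{equation}
b=\sqrt{1-a^2}\ ,\qquad m=\sqrt{1+\kappa^2a^2}
\end{equation}
and the polynomials
\begin{equation}
\begin{aligned}
n_0&=1-\kappa^2\rho^2r^2\ , & n_2&=1+\rho^2-r^2+\kappa^2\rho^2r^2\ ,\\
n_1&=\rho^2+r^2\ , & n_3&=1+\kappa^2(r^2-\rho^2+\rho^2r^2)\ .
\end{aligned}
\end{equation}
In this notation the dilaton of \cite{LRT} is
\begin{equation}\label{dilaton}
e^{-2\Phi}=\frac{AB}{P}\ ,\qquad
P=n_0^2+2\kappa^2a^2\left(r^2AU-\rho^2BV\right)+\kappa^4a^4n_1^2\ .
\end{equation}
For a polynomial $n$ we put $\br{n}=n/\sqrt P-n|_{\rho=r=0}$, and we define
one scalar and three two-forms by
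\begin{equation}\label{pot}
\begin{aligned}
c&=\frac{1}{2ab}\br{b^2n_0-a^2n_3}\ ,\\
\mC_1&=\frac1{2m}\Big[\br{n_2+m^2n_1}dt\wedge d\chi
+\br{n_2-m^2n_1}d\varphi\wedge d\psi\Big]\ ,\\
\mC_2&=\frac1{2\kappa am}\Big[-\br{m^2n_0+\kappa^2a^2n_2}dt\wedge d\varphi
+\br{m^2n_0-\kappa^2a^2n_2}d\psi\wedge d\chi\Big]\ ,\\
\mC_3&=\frac1{2\kappa b}\Big[\br{n_3+\kappa^2b^2n_1}dt\wedge d\psi
+\br{n_3-\kappa^2b^2n_1}d\chi\wedge d\varphi\Big]\ .
\end{aligned}
\end{equation}
Up to a constant, $\sqrt2\,c$ is the six-dimensional RR scalar of \cite{LRT}.
The two-forms are the new ingredient. With $G_I=d\mC_I$, the ten-dimensional
field strengths are
\begin{equation}\label{flux}
\begin{gathered}
H=0\ ,\qquad F_1=0\ ,\qquad
F_3=G_1+\beta_2G_2+\beta_3G_3+dc\wedge\omega_0\ ,\\
F_5=G_2\wedge\omega_2+G_3\wedge\omega_3\ .
\end{gathered}
\end{equation}
Here $\beta_2,\beta_3$ are constants, $\omega_0$ is a constant anti-self-dual
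two-form on $T^4$, and $\omega_2,\omega_3$ are constant self-dual two-forms.
They obey
\begin{equation}\label{ortho}
\omega_0\cdot\omega_0=2\ ,\qquad
\beta_I\beta_J+\tfrac12\,\omega_I\cdot\omega_J=\delta_{IJ}\quad(I,J=2,3)\ ,
\end{equation}
where the dot is the inner product of $p$-forms, with the factor $1/p!$
included. These conditions can be met whenever $\beta_2^2+\beta_3^2\le1$. This
way of distributing six-dimensional three-forms between $F_3$ and $F_5$
follows \cite{Seibold,HST}, and a scalar is lifted with a two-form on the
torus in \cite{HS}.

Our main result is the following. \emph{For every $\kappa>0$ and $0\le a\le1$,
the fields \eqref{metric}, \eqref{dilaton} and \eqref{flux} are real and
smooth in the region $0\le\rho<\rho_c$, $0\le r\le1$, and they solve all
equations of type IIB supergravity.} The proof is in appendix \ref{appA}.

The values $a=0,1$ are understood as limits. At $a=0$ we have $\sqrt P=n_0$,
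so the brackets in $c$ and $\mC_2$ are $O(a^2)$ and both fields tend to zero.
At $a=1$ we have $\sqrt P=n_3$, so the brackets in $c$ and $\mC_3$ are
$O(b^2)$ and these fields tend to zero. The remaining potentials are
\begin{equation}
\begin{aligned}
a=0:\quad \mC_1+\mC_3&=\frac1{n_0}\big[\rho^2B\,dt\wedge d\chi
-r^2A\,d\varphi\wedge d\psi\\
&\hspace{2cm}+\kappa r^2U\,dt\wedge d\psi
-\kappa\rho^2V\,d\chi\wedge d\varphi\big]\ ,\\
a=1:\quad \mC_1+\mC_2&=\frac{m}{n_3}\big[\rho^2dt\wedge d\chi
-r^2d\varphi\wedge d\psi\\
&\hspace{2cm}+\kappa(r^2-\rho^2+\rho^2r^2)\,dt\wedge d\varphi
+\kappa\rho^2r^2d\chi\wedge d\psi\big]\ .
\end{aligned}
\end{equation}
These are the potentials (3.18) and (3.19) of \cite{LRT}. Hence the choice
\begin{equation}\label{choice}
\beta_2=a\ ,\quad\beta_3=b\ ,\quad\omega_2=b\,\omega\ ,\quad
\omega_3=-a\,\omega\ ,\qquad \omega\cdot\omega=2
\end{equation}
gives a path of solutions that joins the two known backgrounds, with $F_5$
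vanishing at its two ends.

\section{D1-brane in the General Background}\label{sec:D1}

The gauge field equation of \eqref{action} says that
$q=e^{-\Phi}\mF/\sqrt{-\det g_{\alpha\beta}-\mF^2}$ is constant. In the
notation of \cite{KK}, $q=\Pi\,T_{F1}/T_{D1}$. The Legendre transformation at
fixed $q$ gives the Lagrangian, in units of $T_{D1}$,
\begin{equation}\label{Lag}
\mL=-\mT\sqrt{-\det g_{\alpha\beta}}
+C^{(2)}_{MN}\partial_\tau x^M\partial_\sigma x^N\ ,\qquad
\mT=\sqrt{e^{-2\Phi}+q^2}\ .
\end{equation}
As in \cite{KK} we place the brane at $r=0$, and we place it at a point of the
torus. This is consistent, because this locus is the fixed set of the
rotations of $\psi$ and of the reflection of the torus, which are symmetries
of the background. At $r=0$ we have $\sqrt P=D$ and
\begin{equation}\label{r0}
e^{-2\Phi}=\frac A{D^2}\ ,\qquad
C^{(2)}=\frac{\rho^2}{D}\left(m\,dt\wedge d\chi-\mu\,dt\wedge d\varphi
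-\nu\,d\chi\wedge d\varphi\right)\ ,
\end{equation}
where
\begin{equation}
D=1-\kappa^2a^2\rho^2\ ,\qquad \mu=\beta_2\kappa am\ ,\qquad
\nu=\beta_3\kappa b\ .
\end{equation}
The last two terms in $C^{(2)}$ are sources for $\varphi$, so we have to keep
this coordinate. We use the static gauge $t=\tau$, $\chi=\sigma$, in which the
equations for $t$ and $\chi$ follow from those for $\rho$ and $\varphi$. Since
$D+m^2\rho^2=U$, every constant $C$ obeys
\begin{equation}\label{factor}
(CD+m\rho^2)^2-U\rho^2=D\left[C^2D+(2mC-1)\rho^2\right]\ .
\end{equation}

We say that a solution \emph{crosses} the singularity if the embedding,
written as a function of $\rho$, continues analytically through $\rho=\rho_c$.
As in \cite{KK}, this is a property of the classical probe equations only. The
curvature diverges at $\rho_c$, and $e^{-2\Phi}$ in \eqref{r0} is negative
beyond it.

\subsection{Static Solutions}

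For $\rho=\rho(\chi)$ and $\varphi=\varphi(\chi)$ the Lagrangian is
\begin{equation}
\mL=-\Theta N+\frac{\rho^2}{D}(m-\mu\varphi')\ ,\qquad
\Theta^2=\frac U{D^2}+\frac{q^2U}{A}\ ,\qquad
N^2=\rho^2+\frac{\rho'^2}{AU}+\varphi'^2\ .
\end{equation}
It does not depend on $\chi$ or $\varphi$, so there are two first integrals,
\begin{equation}
C=\frac{\Theta\rho^2}{N}-\frac{m\rho^2}{D}\ ,\qquad
K=\frac{\Theta\varphi'}{N}+\frac{\mu\rho^2}{D}\ .
\end{equation}
We put $R=CD+m\rho^2$ and $\ell=KD-\mu\rho^2$. Then $N=D\Theta\rho^2/R$, so
that $R>0$, and
\begin{equation}\label{static}
\varphi'=\frac{\rho^2\ell}{R}\ ,\qquad
\rho'^2=\frac{U\rho^2}{R^2}\,Q\ ,\qquad
Q=A\left(U\rho^2-R^2-\rho^2\ell^2\right)+q^2\rho^2UD^2\ .
\end{equation}
Thus every solution with non-constant $\rho$ is given by the quadratures
\begin{equation}\label{quad}
\frac{d\chi}{d\rho}=\pm\frac{R}{\rho\sqrt{UQ}}\ ,\qquad
\frac{d\varphi}{d\rho}=\pm\frac{\rho\,\ell}{\sqrt{UQ}}\ .
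\end{equation}
It has constant $\varphi$ only when $K=\mu=0$.

\subsubsection{The case $a<1$}

Now $D(\rho_c)=b^2$ is positive. If $q\neq0$ then $Q(\rho_c)>0$ and
\eqref{quad} is analytic at $\rho_c$. There is then a crossing solution for
every $K$ and every $C$ with $R(\rho_c)>0$.

If $q=0$ then $Q=A\hat Q$ with $\hat Q=U\rho^2-R^2-\rho^2\ell^2$. When
$\hat Q(\rho_c)\ne0$, the derivative $d\chi/d\rho$ has a square root branch
point at $\rho_c$. When $\hat Q(\rho_c)=0$, the functions $R$ and $\ell$
cannot both vanish there, and one of the derivatives \eqref{quad} diverges.
Therefore static crossing solutions exist if and only if $q\ne0$.

As an example we take $C=1/m$ and $K=-\mu/m^2$. Then $R=U/m$ and
$\ell=-\mu U/m^2$, and for all $a$ we obtain
\begin{equation}\label{special}
\varphi'=-\beta_2\kappa a\rho^2\ ,\qquad
\rho'^2=\rho^2\left[m^2q^2\rho^2D^2
-A\left(D+\beta_2^2\kappa^2a^2\rho^2U\right)\right]\ .
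\end{equation}
At $a=0$ this gives the solution $\rho^{-2}=(q^2+\kappa^2)\sin^2\chi$ of
\cite{KK}. For $0<a<1$, $\beta_2=0$ and $q\neq0$ it reads
$\rho'^2=\rho^2D\,(m^2q^2\rho^2D-A)$. The last factor is concave in $\rho^2$,
negative at $\rho=0$, and positive at $\rho_c$ and at $\rho_c/a$. The
continued solution therefore extends from a turning point below $\rho_c$ to
\begin{equation}
\rho_{max}=\frac{1}{a\kappa}\ .
\end{equation}
This radius goes to infinity as $a\to0$ and merges with the singularity as
$a\to1$.

\subsubsection{The case $a=1$}

Now $D=A$ and $R(\rho_c)=m/\kappa^2>0$. With the help of \eqref{factor} we
find
\begin{equation}
Q=-A\rho^2\ell^2+A^2\left[q^2\rho^2U-C^2A-(2mC-1)\rho^2\right]\ ,\qquad
\ell(\rho_c)=-\frac{\mu}{\kappa^2}\ .
\end{equation}
If $\mu\ne0$, then $Q$ is negative just below $\rho_c$ and the brane cannot
approach the singularity from inside. If $\mu=0$, then $Q=O(A^2)$ and the
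brane can approach it only by winding infinitely often around $\chi$. No
static solution crosses, whatever the values of $C$, $K$ and $q$.

The spiral of \cite{KK} is \eqref{special} with $a=1$ and $\beta_2=0$. The
$a=1$ background of \cite{LRT} has $\beta_2=1$, and there the spiral does not
obey the equation for $\varphi$. In that background it has to be replaced by
\eqref{special} with $\beta_2=1$.

\section{Time-Dependent Solutions}\label{sec:time}

For $\rho=\rho(t)$ and $\varphi=\varphi(t)$ the Lagrangian \eqref{Lag} becomes
\begin{equation}
\mL=-\rho\mT N+\frac{\rho^2}{D}(m+\nu\dot\varphi)\ ,\qquad
N^2=\frac UA-\frac{\dot\rho^2}{AU}-\dot\varphi^2\ .
\end{equation}
The conserved energy and angular momentum, in units of $2\pi T_{D1}$, are
\begin{equation}
E=\frac{\rho\mT U}{AN}-\frac{m\rho^2}{D}\ ,\qquad
J=\frac{\rho\mT\dot\varphi}{N}+\frac{\nu\rho^2}{D}\ .
\end{equation}
In this section we put $R=ED+m\rho^2$ and $\ell=JD-\nu\rho^2$. Then
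$N=\rho\mT UD/(AR)$, so again $R>0$, and
\begin{equation}\label{time}
\dot\varphi=\frac{U\ell}{AR}\ ,\qquad
\dot\rho^2=\frac{U^2}{R^2}\,Q\ ,\qquad
Q=R^2-U\rho^2-\frac UA\left(\ell^2+q^2\rho^2D^2\right)\ .
\end{equation}
This reduces the motion to quadratures. A solution with non-constant $\rho$
has constant $\varphi$ only when $J=\nu=0$.

\subsection{The case $a<1$}

Since $D(\rho_c)\neq0$, the last term of $Q$ tends to $-\infty$ as $\rho$
increases to $\rho_c$, unless $q=0$ and $\ell(\rho_c)=0$. The brane is
therefore repelled from the singularity unless
\begin{equation}\label{tuned}
q=0\ ,\qquad J=\frac{\beta_3}{\kappa b}\ .
\end{equation}
When \eqref{tuned} holds we have $\ell=JA$, and the poles cancel in both
equations:
\begin{equation}\label{regular}
\dot\varphi=\frac{JU}{R}\ ,\qquad Q=R^2-U\rho^2-J^2UA\ .
\end{equation}
At the singularity
\begin{equation}
\kappa^2R(\rho_c)=\kappa^2b^2E+m\ ,\qquad
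\kappa^4Q(\rho_c)=(\kappa^2b^2E+m)^2-(1+\kappa^2)\ .
\end{equation}
A crossing solution exists exactly when both quantities are positive, that is,
when $\kappa^2b^2E>\sqrt{1+\kappa^2}-m$. Because $1+\kappa^2-m^2=\kappa^2b^2$,
this is the condition $E>E_c$ with $E_c$ given in \eqref{Ec}. Hence
\emph{there is a crossing solution with charges $(E,J,q)$ if and only if
\eqref{tuned} holds and $E>E_c$.} The threshold does not depend on $\beta_2$
or $\beta_3$.

Let us look at two examples. For $\beta_3=0$ the conditions \eqref{tuned} make
$\varphi$ constant, and \eqref{factor} gives $Q=D[E^2D+(2mE-1)\rho^2]$. A
brane that starts at the origin with $0<E<1/(2m)$ turns at
\begin{equation}
\rho^2=\frac{E^2}{1-2mE+\kappa^2a^2E^2}\ ,
\end{equation}
and for $E>1/(2m)$ it turns at $\rho=1/(a\kappa)$. At $a=0$ we recover the
radial equation and the critical energy $1/2$ of \cite{KK}.

The $a=0$ background of \cite{LRT} has instead $\beta_3=1$ and $\nu=\kappa$,
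so a radially moving brane must also rotate. Under the conditions
\eqref{tuned} it has $J=1/\kappa$ and
\begin{equation}
\dot\varphi=\frac{U}{\kappa(E+\rho^2)}\ ,\qquad
\dot\rho^2=U^2\left[1-\frac{U}{\kappa^2(E+\rho^2)^2}\right]\ .
\end{equation}
The function $\kappa(E+\rho^2)-\sqrt U$ increases for $\rho\ge\rho_c$, so
every crossing solution reaches $\rho=\infty$. The qualitative conclusion of
\cite{KK} for $a=0$ thus holds for this one value of the angular momentum.

\subsection{The case $a=1$}

Here $D=A$, $\nu=0$ and $\ell=JA$. From \eqref{time} and \eqref{factor} we get
\begin{equation}
Q=A\left[E^2A+(2mE-1)\rho^2-U\left(J^2+q^2\rho^2\right)\right]\ .
\end{equation}
Since $R(\rho_c)=m/\kappa^2>0$, the function $\dot\rho^2$ is analytic at
$\rho_c$ and vanishes there for all $E$, $J$ and $q$. No solution crosses.

The brane can nevertheless reach the singularity. The square bracket is
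positive at $\rho_c$ when
\begin{equation}
2mE>1+m^2\left(J^2+\frac{q^2}{\kappa^2}\right)\ ,
\end{equation}
and then $\rho_c$ is a simple turning point, reached from inside in finite
time. For $J=q=0$ and $E>1/(2m)$ the bracket is positive on all of
$[0,\rho_c]$. The inner turning point, which the large energy expansion of
\cite{KK} places slightly below $\rho_c$, is therefore exactly at $\rho_c$.

\section{Conclusion}\label{sec:concl}

We have constructed the $\kappa$-deformed $AdS_3\times S^3\times T^4$
background for all $0\le a\le1$ and have shown that its dilatons are the only
possible ones in the class described in appendix \ref{appB}. For D1-branes at
$r=0$ we have found when static and time-dependent solutions cross the
singularity. Both kinds of crossing occur for every $a<1$ and neither occurs
at $a=1$.

The general solution also explains the exception. On the singular surface
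equation \eqref{Ppos} gives $P=(b^2-m^2r^2)^2$. The tension $e^{-\Phi}$ of the
D1-brane therefore vanishes on this surface, and the RR potentials stay
finite, except at $r=b/m$. This exceptional locus moves from $r=1$ to $r=0$ as
$a$ grows from $0$ to $1$, and it meets the brane only at $a=1$.

Several questions remain. The authors of \cite{LRT} also suggested that some
value $a(\kappa)$ describes the deformed supercoset model. We have not
addressed this part of their conjecture, and we do not know whether the
superstring is integrable for $0<a<1$. It would also be interesting to extend
the solution to the metric with two deformation parameters, and to study
branes that move in the $r$ direction.

\appendix

\section{Solution of the Supergravity Equations}\label{appA}

We take $0<a<1$ and work in the open region $0<\rho<\rho_c$, $0<r<1$. The axes
and the values $a=0,1$ are treated at the end.

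\subsection{Reduction to six dimensions}

For $H=0$ the Einstein and dilaton equations of type IIB supergravity are
\begin{gather}
R_{MN}+2\nabla_M\nabla_N\Phi=T_{MN}\equiv e^{2\Phi}\sum_{p=1,3,5}k_p
\left(\iota_MF_p\cdot\iota_NF_p-\tfrac12g_{MN}F_p\cdot F_p\right)\ ,
\label{Ein}\\
R^M{}_M+4\nabla^2\Phi-4(\nabla\Phi)^2=0\ ,\label{dil}
\end{gather}
with $k_1=k_3=\frac12$ and $k_5=\frac14$. When also $F_1=0$, the remaining
equations are
\begin{equation}\label{forms}
dF_3=d{*F_3}=dF_5=0\ ,\qquad F_5=*F_5\ ,\qquad F_3\wedge F_5=0\ .
\end{equation}

We show below that the $G_I$ are eigenforms of the six-dimensional Hodge star,
that $G_2$ and $G_3$ have the same eigenvalue while $G_1$ has the opposite
one, and that $\nabla^2c=0$. Let us first see what this implies. For $I\ne J$,
each term of $\mC_I$ has exactly one differential in common with each term of
$\mC_J$. Together with the duality property this gives
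\begin{equation}
G_I\wedge G_J=0\ ,\qquad G_I\cdot G_J=0\qquad\text{for all }I,J\ .
\end{equation}
We also have $\omega_0\wedge\omega_2=\omega_0\wedge\omega_3=0$. All of
\eqref{forms} follows. In particular, the two terms of $F_5$ have the same
ten-dimensional duality, and we choose the orientation in which they are
self-dual.

The mixed components of $T_{MN}$, with one torus index, vanish by counting
torus legs. Along the torus the $G_I$ contribute only through $G_I\cdot G_J=0$.
The two contributions of $dc\wedge\omega_0$ cancel there, because
$\iota_M\omega_0\cdot\iota_N\omega_0=g_{MN}$ and $\omega_0\cdot\omega_0=2$. In
six dimensions, three-forms $G,G'$ of opposite duality obey
$\iota_MG\cdot\iota_NG'+\iota_NG\cdot\iota_MG'=g_{MN}\,G\cdot G'$. Hence $G_1$
has no cross terms with $G_2$ or $G_3$. The cross term of $G_2$ with $G_3$
cancels between $F_3$ and $F_5$ by \eqref{ortho}. We are left with \eqref{Ein}
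and \eqref{dil} in six dimensions, with
\begin{equation}\label{T6}
T_{MN}=e^{2\Phi}\Big(\tfrac12\sum_{I=1}^3\iota_MG_I\cdot\iota_NG_I
+\partial_Mc\,\partial_Nc-\tfrac12g_{MN}(\partial c)^2\Big)\ .
\end{equation}

\subsection{Reduction to two dimensions}

Define $u$ and $v$ by $du=dr/\sqrt{BV}$ and $dv=d\rho/\sqrt{AU}$, with $u=v=0$
at $r=\rho=0$. The six-dimensional metric is
\begin{equation}
du^2+dv^2-e^{2\alpha_t}dt^2+e^{2\alpha_\chi}d\chi^2
+e^{2\alpha_\varphi}d\varphi^2+e^{2\alpha_\psi}d\psi^2\ .
\end{equation}
From now on $\nabla$ and $\Delta$ refer to the flat plane with coordinate
$z=u+iv$. We put
\begin{equation}
W=e^{-2\Phi+\sum_i\alpha_i}\ ,\qquad \mD f=W^{-1}\nabla\cdot(W\nabla f)\ .
\end{equation}
For any dilaton $\Phi(u,v)$, the left side of \eqref{Ein} has the diagonal
mixed components $-\mD\alpha_i$ in the four isometric directions. Along the
plane it equals $-\nabla d\ln W-\sum_id\alpha_i\otimes d\alpha_i$, and its
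other components vanish. The dilaton equation is
\begin{equation}\label{dil2}
\Delta\ln W+\sum_i|\nabla\alpha_i|^2+\frac{\Delta W}{W}=0\ .
\end{equation}

For $I=1,2,3$ let $(i,i',i'')$ be $(\chi,\varphi,\psi)$, $(\varphi,\psi,\chi)$,
$(\psi,\chi,\varphi)$ respectively, and write
\begin{equation}
\mC_I=c_I\,dt\wedge dx^i+\tilde c_I\,dx^{i'}\wedge dx^{i''}\ ,\qquad
f_I=e^{-\Phi+\alpha_t+\alpha_i}\ ,\qquad\epsilon_I=-1\ .
\end{equation}
We include the scalar by setting $c_0=c$, $f_0=e^{-\Phi}$ and $\epsilon_0=1$.
For all four values of $I$ we define
\begin{equation}
\tilde f_I=\frac W{f_I}\ ,\qquad
\lambda_I=\frac12\ln\frac{\tilde f_I}{f_I}\ ,\qquad
X_I=\epsilon_I\frac{|\nabla c_I|^2}{f_I^2}\ .
\end{equation}
Then $\lambda_0=\frac12\sum_i\alpha_i$ and
$\lambda_I=\frac12(\alpha_{i'}+\alpha_{i''}-\alpha_t-\alpha_i)$, so the
$\lambda_I$ are an orthogonal transformation of the $\alpha_i$.

The three orderings $(t,i,i',i'')$ have the same parity. The required duality
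properties of the $G_I$ therefore follow from
\begin{equation}\label{eq1}
\frac{\partial_z\tilde c_1}{\tilde f_1}=-i\frac{\partial_zc_1}{f_1}\ ,\qquad
\frac{\partial_z\tilde c_I}{\tilde f_I}=i\frac{\partial_zc_I}{f_I}
\quad(I=2,3)\ .
\end{equation}
The six-dimensional wave equation for $c$ is the case $I=0$ of
\begin{equation}\label{eq2}
\nabla\cdot\left(Wf_I^{-2}\nabla c_I\right)=0\ .
\end{equation}
Given \eqref{eq1}, the form $G_I$ contributes $X_I/2$ to the diagonal mixed
components of \eqref{T6} in the directions $t,i$, and $-X_I/2$ in the
directions $i',i''$. The scalar contributes $-X_0/2$ in all four directions.
There are no off-diagonal components with an isometric index. Taking linear
combinations, the Einstein equations in the isometric directions become
\begin{equation}\label{eq3}
\mD\lambda_I=X_I\ ,\qquad I=0,1,2,3\ .
\end{equation}
Along the plane they become
\begin{equation}\label{eq4}
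-\nabla d\ln W-\sum_{I=0}^3d\lambda_I\otimes d\lambda_I
=\sum_{I=0}^3\frac{\epsilon_I}{f_I^2}
\left(dc_I\otimes dc_I-\tfrac12|\nabla c_I|^2\,|dz|^2\right)\ .
\end{equation}
The right side is traceless, so \eqref{dil2} reduces to
\begin{equation}\label{eq5}
\Delta W=0\ .
\end{equation}
Equations \eqref{eq2} and \eqref{eq3} are four decoupled systems of the type
familiar from axisymmetric gravity \cite{Ernst}. It remains to verify
\eqref{eq1}--\eqref{eq5}.

\subsection{Holomorphic variables}

In terms of Jacobi functions with squared modulus $-\kappa^2$ we have
$r=\operatorname{sn}u$ and $i\rho=\operatorname{sn}(iv)$. Let $e_0=1$. The
addition theorems \cite{WW} give
\begin{equation}
\begin{gathered}
e_1\equiv\operatorname{sn}z=\frac{r\sqrt{AU}+i\rho\sqrt{BV}}{n_0}\ ,\qquad
e_2\equiv\operatorname{cn}z=\frac{\sqrt{UV}-i\rho r\sqrt{AB}}{n_0}\ ,\\
e_3\equiv\operatorname{dn}z=\frac{\sqrt{AB}+i\kappa^2\rho r\sqrt{UV}}{n_0}\ .
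\end{gathered}
\end{equation}
Expanding the squared moduli we find $|e_j|^2=n_j/n_0$. With $Z=e_1^2$, the
definition \eqref{dilaton} becomes
\begin{equation}
P=n_0^2\,|1+\kappa^2a^2Z|^2\ .
\end{equation}
Since $\im Z=2\rho r\sqrt{ABUV}/n_0^2>0$, we can define the holomorphic
functions
\begin{equation}
w=\frac{Z}{1+\kappa^2a^2Z}\ ,\qquad h_j=\frac{e_j}{\sqrt{1+\kappa^2a^2Z}}\ .
\end{equation}
They obey
\begin{equation}\label{wprop}
W=\frac{\rho r\sqrt{ABUV}}{P}=\frac12\im w\ ,\qquad
|h_j|^2=\frac{n_j}{\sqrt P}\ ,\qquad
\frac{dw}{dz}=2h_0h_1h_2h_3\ne0\ .
\end{equation}
The first relation proves \eqref{eq5}, and the last allows us to use $w$ as a
local coordinate. From $e_2^2=1-Z$ and $e_3^2=1+\kappa^2Z$ we see that each
$h_j^2$ is linear in $w$:
\begin{equation}\label{linear}
h_j^2=p_j+s_jw\ ,\qquad (p_j)=(1,0,1,1)\ ,\qquad
(s_j)=(-\kappa^2a^2,\,1,\,-m^2,\,\kappa^2b^2)\ .
\end{equation}

For an ordered pair $(j,l)$ we define real functions $\xi,\eta,\Gamma_\pm$ and
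a constant $\delta$ by
\begin{equation}
\xi+i\eta=h_j\bar h_l\ ,\qquad \Gamma_\pm=s_l|h_j|^2\pm s_j|h_l|^2\ ,\qquad
\delta=s_jp_l-s_lp_j\ .
\end{equation}
Each value of $I$ corresponds to one pair, as shown in the following table.
The third column equals $n_0e_j\bar e_l$. In the rows $I=1,3$ it is simplified
with $U-\rho^2B=V+r^2A=A+\kappa^2\rho^2V=B-\kappa^2r^2U=n_0$. The last two
columns restate \eqref{pot} without the additive constants, which we drop from
now on. In them $\mathcal N=2\sqrt{|s_js_l|}$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c|c|c}
I&(j,l)&\sqrt P\,(\xi+i\eta)&(\xi,\eta)&\delta&s_js_l
&\mathcal Nc_I&\mathcal N\tilde c_I\\ \hline
0&(3,0)&\sqrt{AB}+i\kappa^2\rho r\sqrt{UV}&(f_0,\kappa^2\tilde f_0)&\kappa^2
&-\kappa^4a^2b^2&\Gamma_+&\\
1&(1,2)&r\sqrt{AV}+i\rho\sqrt{BU}&(\tilde f_1,f_1)&1&-m^2&-\Gamma_-&\Gamma_+\\
2&(0,2)&\sqrt{UV}+i\rho r\sqrt{AB}&(f_2,\tilde f_2)&1&\kappa^2a^2m^2
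&\Gamma_+&-\Gamma_-\\
3&(1,3)&r\sqrt{BU}+i\rho\sqrt{AV}&(f_3,\tilde f_3)&1&\kappa^2b^2
&\Gamma_+&-\Gamma_-
\end{array}
\end{equation}

\subsection{Verification of the equations}

From \eqref{linear} we have $\partial_wh_j=s_j/(2h_j)$, and hence
\begin{equation}\label{dGamma}
\partial_w\Gamma_+=\frac{s_js_l}{h_jh_l}\,\xi\ ,\qquad
\partial_w\Gamma_-=-i\,\frac{s_js_l}{h_jh_l}\,\eta\ .
\end{equation}
Together with \eqref{table} this proves \eqref{eq1}. It also shows that
$(\eta/\xi)\nabla\Gamma_+$ and $(\xi/\eta)\nabla\Gamma_-$ are gradients
rotated by a right angle. Their divergences vanish, which is \eqref{eq2} for
all four $I$.

Next we take the squared modulus of the identity $s_jh_l^2-s_lh_j^2=\delta$
and obtain
\begin{equation}\label{conic}
\Gamma_+^2-4s_js_l\,\xi^2=\Gamma_-^2+4s_js_l\,\eta^2=\delta^2\ .
\end{equation}
With the signs of $s_js_l$ in \eqref{table}, this says that
$c_I^2+\epsilon_If_I^2$ is constant. Therefore
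$\nabla\ln f_I=-\epsilon_Ic_If_I^{-2}\nabla c_I$, and \eqref{eq2} gives
$\mD\ln f_I=-X_I$. Since $\lambda_I=\frac12\ln W-\ln f_I$ and
$\mD\ln W=\Delta W/W=0$, equation \eqref{eq3} follows.

Finally we turn to \eqref{eq4}. Let $\vartheta$ be the phase of $h_j\bar h_l$.
Up to a sign and a constant, $\lambda_I$ equals $\frac12\ln\tan\vartheta$.
From \eqref{linear} we find $\partial_w\vartheta=\delta/(4ih_j^2h_l^2)$ and
$\sin2\vartheta=\delta\,\im w/|h_jh_l|^2$, so that
\begin{equation}\label{dlambda}
\partial_w\lambda_I=\pm\frac{\partial_w\vartheta}{\sin2\vartheta}
=\pm\frac{1}{2(w-\bar w)}\,\frac{\bar h_j\bar h_l}{h_jh_l}\ .
\end{equation}
Thus
\begin{equation}\label{trace}
\sum_I|\partial_w\lambda_I|^2=\frac1{|w-\bar w|^2}
=-\partial_w\partial_{\bar w}\ln W\ ,
\end{equation}
which is the trace of \eqref{eq4}.

For the $ww$ component we put $\zeta_j=s_j/h_j^2$, so that
$\bar h_j^2/h_j^2=1-(w-\bar w)\zeta_j$. The four pairs in \eqref{table} are
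exactly those with one element in $\{0,1\}$ and one in $\{2,3\}$. The sum of
the squares of \eqref{dlambda} therefore factorizes:
\begin{equation}
\sum_I(\partial_w\lambda_I)^2=
\left[\frac1{w-\bar w}-\frac{\zeta_0+\zeta_1}{2}\right]
\left[\frac1{w-\bar w}-\frac{\zeta_2+\zeta_3}{2}\right]\ .
\end{equation}
By \eqref{wprop}, the flat metric $|dz|^2$ has the connection coefficient
$\partial_w\ln(dz/dw)=-\frac12\sum_j\zeta_j$ in the coordinate $w$. Hence
\begin{equation}
\nabla_w\partial_w\ln W=-\frac1{(w-\bar w)^2}
+\frac{\zeta_0+\zeta_1+\zeta_2+\zeta_3}{2(w-\bar w)}\ .
\end{equation}
Adding the last two equations, we see that the $ww$ component of the left side
of \eqref{eq4} is $-\frac14(\zeta_0+\zeta_1)(\zeta_2+\zeta_3)$. On the other
hand, \eqref{dGamma} gives in each row of \eqref{table}
\begin{equation}\label{csq}
\epsilon_I\left(\frac{\partial_wc_I}{f_I}\right)^2=-\frac14\zeta_j\zeta_l\ .
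\end{equation}
The sum of \eqref{csq} over the four pairs is the same expression. This proves
\eqref{eq4}, and all field equations hold.

\subsection{Regularity}

For $I=0$ equation \eqref{conic} is the polynomial identity
\begin{equation}\label{Ppos}
P=(b^2n_0-a^2n_3)^2+4a^2b^2AB\ .
\end{equation}
In the region $0\le\rho<\rho_c$, $0\le r\le1$ the functions $AB$, $n_0$ and
$n_3=A+\kappa^2r^2U$ are positive. Hence $P>0$ there for all $0\le a\le1$, and
the dilaton and the coefficients in \eqref{pot} are real analytic functions of
$\rho^2$ and $r^2$.

The circles $\chi$, $\psi$ and $\varphi$, of period $2\pi$, shrink smoothly at
$\rho=0$, $r=0$ and $r=1$ respectively. By \eqref{conic}, $c_I$ is constant on
an axis where $f_I=0$, and $\tilde c_I$ is constant on an axis where
$\tilde f_I=0$. After a local constant shift, the coefficient of any term
containing $d\chi$, $d\psi$ or $d\varphi$ is therefore divisible by $\rho^2$,
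$r^2$ or $V$ near the corresponding axis, and by the product where two such
axes meet. So the field strengths are smooth on the axes. As $a\to0,1$ all
fields converge with their derivatives on compact sets, and the equations hold
in these limits too.

\section{Uniqueness of the Dilaton}\label{appB}

Consider any real type IIB solution on $0<\rho<\rho_c$, $0<r<1$ with the
metric \eqref{metric}, with $H=0$ and with $\Phi=\Phi(\rho,r)$. We allow
$F_1$, $F_3$ and $F_5$ to be arbitrary, subject to the condition that each of
their components has exactly one index in the $(\rho,r)$ plane. We show that
\emph{up to an additive constant, $\Phi$ is given by \eqref{dilaton} with
$0\le a\le1$.}

We work in an orthonormal frame. An independent component $F$ of $F_p$
contributes $\pm\frac12k_pe^{2\Phi}F^2$ to each diagonal element $T^M{}_M$ of
\eqref{Ein}. For a component without a $t$ index, the sign is plus if $M$ is
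one of its indices and minus if it is not. For a component with a $t$ index
the signs are reversed. The contribution to $T^t{}_t$ is thus never positive,
and
\begin{equation}\label{Tprop}
T^u{}_u+T^v{}_v=0\ ,\qquad T^t{}_t+T^\psi{}_\psi\le0\ .
\end{equation}

The first relation gives $\Delta\ln W+\sum_i|\nabla\alpha_i|^2=0$. With
\eqref{dil2} this implies $\Delta W=0$ and
$|\nabla\ln W|^2=\sum_i|\nabla\alpha_i|^2$. The region is simply connected, so
$2W=\im\hat w$ for a holomorphic function $\hat w$. The sum
$\sum_i|\nabla\alpha_i|^2$ depends only on the metric and was computed in
\eqref{trace}. Since $w$ is a real M\"obius transform of $Z$, we obtain
\begin{equation}
\frac{|d\hat w|}{\im\hat w}=\frac{|dZ|}{\im Z}\ .
\end{equation}
Locally $\hat w$ is then a holomorphic isometry of the hyperbolic plane
applied to $Z$, that is, a real M\"obius transform of $Z$. By analytic
continuation this holds in the whole region. Therefore
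\begin{equation}\label{Wgen}
W=\frac{\im Z}{2|\gamma_0+\gamma_1Z|^2}
\end{equation}
with real constants $(\gamma_0,\gamma_1)\neq(0,0)$.

The second relation in \eqref{Tprop} says that
$\mD(\alpha_t+\alpha_\psi)\ge0$. We claim that for $W$ of the form
\eqref{Wgen}
\begin{equation}\label{quadform}
|\gamma_0+\gamma_1Z|^2\,\mD(\alpha_t+\alpha_\psi)
=4|e_2|^2\,(\kappa^2\gamma_0-\gamma_1)(\gamma_0+\gamma_1|Z|)\ .
\end{equation}
At each point both sides are quadratic forms in $(\gamma_0,\gamma_1)$. It is
therefore enough to check the claim for $\gamma_0=1$, $\gamma_1=\kappa^2a^2$
and $0<a<1$, where appendix \ref{appA} applies. There
$\alpha_t+\alpha_\psi=\lambda_0-\lambda_3$, and \eqref{eq3}, \eqref{wprop} and
\eqref{csq} give
\begin{equation}
\mD(\alpha_t+\alpha_\psi)=X_0-X_3
=4\kappa^4a^2b^2|h_1h_2|^2+4\kappa^2b^2|h_0h_2|^2\ ,
\end{equation}
in agreement with \eqref{quadform}.

The function $|Z|=n_1/n_0$ takes all positive values in the region. The right
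side of \eqref{quadform} is thus non-negative only if
\begin{equation}
(\kappa^2\gamma_0-\gamma_1)\gamma_0\ge0\ ,\qquad
(\kappa^2\gamma_0-\gamma_1)\gamma_1\ge0\ .
\end{equation}
The second inequality excludes $\gamma_0=0$ and then gives
$0\le\gamma_1/\gamma_0\le\kappa^2$. Writing $\gamma_1/\gamma_0=\kappa^2a^2$ we
arrive at $e^{-2\Phi}=\gamma_0^{-2}AB/P$ with $0\le a\le1$, as claimed.

\end{document}
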